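\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
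\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}

\title[A local proof of hyperpolarity]{A local proof of hyperpolarity\\ for polar foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polar foliation, symmetric space, hyperpolarity, Ricci equation, flat normal bundle}

\begin{document}

\begin{abstract}
We give a short proof of Wiesendorf's theorem that polar foliations of codimension two on compact simply connected irreducible symmetric spaces of higher rank are hyperpolar. It consists of a computation at one point of one regular leaf, and needs neither singular leaves nor the dual foliation. The same computation applies in every codimension, where it also replaces the use of buildings in Lytchak's hyperpolarity theorem.
\end{abstract}

\maketitle

\section{Introduction}

The sections of a polar foliation are totally geodesic, and the foliation is called hyperpolar when they are flat. Curved sections are common in spheres and projective spaces. In compact irreducible symmetric spaces of higher rank they occur only for the foliation by points.

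This fact was established in several stages. For polar actions it was conjectured by Biliotti \cite{Bil06} and proved by Kollross \cite{Kol07} and Kollross and Lytchak \cite{KoLy13}. Lytchak \cite[Theorem 1.1]{Lyt14} treated all polar foliations of codimension at least three by means of spherical buildings. The last case is the main theorem of a recent paper by Wiesendorf \cite[Theorem A]{Wie26}. Our purpose is to give a simpler proof of it.

\begin{theoremA}
On a compact simply connected irreducible symmetric space of rank at least two, all polar singular Riemannian foliations of codimension two are hyperpolar.
\end{theoremA}

The proof in \cite{Wie26} is global. It starts from Lytchak's decomposition theorem \cite[Proposition 4.3]{Lyt14} and uses closed horizontal geodesics to attach a subspace to each regular point. These subspaces are extended over the singular leaves by applying Wilking's duality theorem \cite{Wil07} to the infinitesimal foliations. They are then shown to form a smooth distribution, whose orthogonal complement is preserved by the flows that generate the dual leaves.

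We show that the obstruction is already present in an arbitrarily small piece of a regular leaf. Following Heintze, Liu and Olmos \cite[Section 2]{HLO06}, we say that an immersed submanifold \emph{has sections} if each of its normal spaces is the tangent space of a totally geodesic submanifold. Regular leaves of polar foliations have sections and flat normal connection, so Theorem~A follows from the next statement. The submanifold need not be complete, and the ambient space may be reducible.

\begin{theoremB}
Let $L$ be a submanifold of codimension two in a compact simply connected symmetric space $M$. Suppose that $L$ has sections and flat normal connection. If a normal plane of $L$ has positive sectional curvature, then it is tangent to a direct factor of $M$ of rank one.
\end{theoremB}

Here is the idea. Let $v,w$ be an orthonormal basis of the curved normal plane, put $e=v+iw$, and regard tangent vectors as elements of the isometry algebra. For a complex vector $x$ tangent to $L$, the Ricci equation becomes
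\[
 |A_ex|^2+|[e,x]|^2=|A_{\bar e}x|^2+|[\bar e,x]|^2,
\]
where $A$ is the shape operator. Differentiating the condition that $L$ has sections shows that $[e,x]=0$ implies $A_ex=0$. Hence $[e,x]=0$ implies $[\bar e,x]=0$. From this implication, linear algebra shows that any vector $u\perp v$ spanning a flat with $v$ commutes with the whole ideal generated by $v$.

The idea of making the Ricci equation a sum of squares through a vanishing property of the shape operators is due to Wiesendorf \cite[Proposition 4.1]{Wie26}. He applies it to the kernel of the Jacobi operator of a real normal vector, where the vanishing property goes back to Liu and Radeschi \cite[Lemma 4.2]{LR22}. What we add is the passage to the isotropic vector $e$. It gives the vanishing property without closed geodesics, and its conclusion is strong enough to make the global part of the proof unnecessary. The $\mathfrak{sl}_2$-triple containing $e$ is a normal triple in the sense of Kostant and Rallis \cite{KR71}, and isotropic vectors are a familiar device in curvature computations, for instance in \cite{MM88}. Our final step, which obtains a direct factor from commutation relations, resembles \cite[Proposition 3.1]{Lyt14}. No result of these papers is assumed in the proofs of Theorems A, B and C.

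The computation does not depend on the codimension. A further argument with restricted roots gives the following.

\begin{theoremC}
Let $M$ be a compact simply connected irreducible symmetric space of rank at least two. If a submanifold of $M$ of positive dimension has sections and flat normal connection, then its sections are flat.
\end{theoremC}

Applied to regular leaves, this recovers the combined hyperpolarity results of \cite{KoLy13,Lyt14,Wie26} without buildings or classifications.

\begin{corollary}\label{cor-all}
For $M$ as in Theorem~C, a polar foliation of any codimension on $M$ is hyperpolar unless all its leaves are points.
\end{corollary}

We also recover the rank-one criterion \cite[Theorem C]{Wie26} in Corollary~\ref{cor-dual}. The classification results for the Cayley plane in \cite{Wie26} and \cite{DMR26} concern a separate question, which we do not treat.

Section~\ref{sec-prelim} fixes notation, and Section~\ref{sec-shape} contains the computation with the shape operators. Theorems B and A are proved in Section~\ref{sec-rank}. Section~\ref{sec-general} proves Theorem~C and is not needed for Theorem~A.

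\section{Polar geometry and the Lie-algebraic setting}\label{sec-prelim}

\subsection{Sections and regular leaves}\label{subsec-leaves}

A singular Riemannian foliation $\F$ is polar if each regular point lies in a section. A section is a connected complete totally geodesic immersed submanifold of dimension $\operatorname{codim}\F$ that meets every leaf, always orthogonally. In particular, a regular leaf has sections in the sense of the introduction.

Its normal connection is flat, by the following standard argument \cite[Lemma 3.1]{HLO06}. Near a regular point the leaves are the fibres of a Riemannian submersion. Let $x$ be a vertical field and let $\xi,\eta$ be horizontal lifts of fields on the base. Then $\nabla_x\xi-\nabla_\xi x$ is vertical, and $\nabla_\xi\eta$ is horizontal because sections are totally geodesic. Therefore
\[
 \ip{\nabla_x\xi}{\eta}=\ip{\nabla_\xi x}{\eta}=-\ip{x}{\nabla_\xi\eta}=0,
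\]
and the horizontal lifts give parallel normal frames.

\subsection{Curvature conventions and the Ricci equation}

From now on $M$ is a compact simply connected symmetric space and $L\subset M$ is a submanifold with sections and flat normal connection. We fix $p\in L$ and put
\[
 H=\nu_pL,\qquad V=T_pL.
\]

We use the usual description of $M$ by its isometry algebra $\fg$, see \cite{Hel78}. This algebra is semisimple. The symmetry at $p$ induces an involution $\sigma$ with eigenspace decomposition $\fg=\fk\oplus\fp$, where $\fp=T_pM$. The metric on $\fp$ extends to a positive definite $\ad$-invariant inner product on $\fg$ with $\fk\perp\fp$. The curvature tensor is parallel and is given by
\[
 R(x,y)z=-[[x,y],z].
\]
The direct factors of $M$ correspond to the $\sigma$-invariant ideals of $\fg$, and every maximal abelian subspace of $\fp$ has dimension equal to the rank.

Since $L$ has sections, its normal spaces are invariant under $R$. Thus $\fh=[H,H]\oplus H$ is a subalgebra. Its orthogonal complement $W=\fh^\perp$ satisfies
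\begin{equation}\label{eq-W}
 [\fh,W]\subset W,\qquad \sigma W=W,\qquad W\cap\fp=V.
\end{equation}

Let $A_\xi x=-(\nabla_x\xi)^T$ be the shape operator. As the normal curvature vanishes, the Ricci equation for $x,y\in V$ and $\xi,\eta\in H$ is
\[
 \ip{R(x,y)\xi}{\eta}=\ip{A_\xi x}{A_\eta y}-\ip{A_\eta x}{A_\xi y}.
\]
By invariance of the inner product and the Jacobi identity, the left-hand side is
\[
 -\ip{[x,y]}{[\xi,\eta]}=\ip{[\eta,x]}{[\xi,y]}-\ip{[\xi,x]}{[\eta,y]}.
\]
The equation can therefore be written as
\begin{equation}\label{eq-ricci}
 \ip{A_\xi x}{A_\eta y}+\ip{[\xi,x]}{[\eta,y]}
 =\ip{A_\eta x}{A_\xi y}+\ip{[\eta,x]}{[\xi,y]}.
\end{equation}

\subsection{Spherical pairs}

We call two nonzero vectors $v,w\in H$ a \emph{spherical pair} if
\begin{equation}\label{eq-pair}
 [[v,w],v]=w,\qquad [[v,w],w]=-v.
\end{equation}
If $H$ is a plane of curvature $\kappa>0$, any two orthogonal vectors of length $\kappa^{-1/2}$ in $H$ form such a pair.

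Complexifications are indicated by a subscript $\C$. We extend $\ip{\cdot}{\cdot}$, $R$ and $A$ complex multilinearly. Norms and adjoints refer to the Hermitian product $\ip{x}{\bar y}$. Given a spherical pair, put
\[
 e=v+iw,\qquad h=[\bar e,e]=2i[v,w],\qquad E=\ad_e .
\]
Invariance of the inner product and \eqref{eq-pair} give
\begin{equation}\label{eq-triple}
 E^*=-\ad_{\bar e},\qquad \ad_h=EE^*-E^*E,\qquad [h,e]=2e,\qquad [h,\bar e]=-2\bar e.
\end{equation}
So $\ad_h$ is self-adjoint, $E$ raises its eigenvalues by $2$, and $E^*$ lowers them by $2$. In particular, $E$ is nilpotent. By \eqref{eq-W}, the operators $E$ and $E^*$ preserve $W_\C$, and $\ad_h$ preserves $V_\C$.

\section{Shape operators in an isotropic normal direction}\label{sec-shape}

Fix a spherical pair $v,w$. We use the existence of sections to show that $A_e$ vanishes on the tangential kernel of $E$, and then insert this into the Ricci equation.

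\begin{lemma}\label{lem-shape}
If $x\in V_\C$ and $Ex=0$, then $A_ex=0$.
\end{lemma}

\begin{proof}
By \eqref{eq-triple}, the operator $\ad_h$ preserves $V_\C\cap\ker E$ and agrees there with the positive semidefinite operator $EE^*$. We may therefore assume that $[h,x]=\lambda x$ with $\lambda\geq0$.

Let $y\in V$. Extend $e$ to a complex normal field along a curve in $L$ with initial velocity $y$, and denote covariant derivatives in $M$ at $p$ by a prime. The field
\[
 n=R(\bar e,e)e+2e
\]
is normal, because $L$ has sections, and it vanishes at $p$, because $[h,e]=2e$. Hence $n'$ is normal as well. Since $\nabla R=0$,
\[
 0=\ip{n'}{x}=\ip{R(\bar e',e)e+R(\bar e,e')e}{x}-\ip{[h,e']}{x}+2\ip{e'}{x}.
\]
The first term on the right is zero, as $\ip{R(a,b)e}{x}=-\ip{[a,b]}{Ex}=0$ for all $a,b\in\fp_\C$. Moreover, $-\ip{[h,e']}{x}=\ip{e'}{[h,x]}=\lambda\ip{e'}{x}$. Thus
\[
 0=(\lambda+2)\ip{e'}{x}=-(\lambda+2)\ip{y}{A_ex}.
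\]
This holds for every $y\in V$, so $A_ex=0$.
\end{proof}

\begin{proposition}\label{prop-key}
If $x\in V_\C$ and $Ex=0$, then $E^*x=0$.
\end{proposition}

\begin{proof}
Taking $\xi=e$, $\eta=\bar e$ and $y=\bar x$ in \eqref{eq-ricci} gives
\[
 |A_ex|^2+|Ex|^2=|A_{\bar e}x|^2+|E^*x|^2.
\]
The left-hand side vanishes by Lemma~\ref{lem-shape}.
\end{proof}

\begin{remark}
This step depends on $M$ being of compact type. In noncompact type the curvature terms have the opposite sign, and polar foliations with curved sections do exist in higher rank \cite[Proposition 4.2]{BDT10}.
\end{remark}

\section{Commuting vectors and the rank-one factor}\label{sec-rank}

The remaining argument takes place in $\fg$. We keep the spherical pair $v,w$ and apply Proposition~\ref{prop-key} twice. For foliations of codimension two, the first application is contained in \cite[Proposition 4.1]{Wie26}.

\begin{lemma}\label{lem-first}
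If $u\in V$ commutes with $v$, then it commutes with $w$.
\end{lemma}

\begin{proof}
Assume $u\neq0$ and write $u=\sum_\lambda u_\lambda$ with $u_\lambda\in V_\C$ and $[h,u_\lambda]=\lambda u_\lambda$. Let $\mu$ be the largest eigenvalue with $u_\mu\neq0$. The component of eigenvalue $\mu+2$ in the equation $Eu-E^*u=2[v,u]=0$ reads $Eu_\mu=0$. Proposition~\ref{prop-key} gives $E^*u_\mu=0$, so $\mu=0$ by \eqref{eq-triple}. Since $u$ is real and $\bar h=-h$, we have $u_{-\lambda}=\overline{u_\lambda}$. Hence $u=u_0$ and $[e,u]=0$. Now take the imaginary part.
\end{proof}

\begin{lemma}\label{lem-second}
Suppose that $u\in\fp$ commutes with $v$ and $w$ and that $[u,W]\subset W$. Then $[v,[u,W]]=0$.
\end{lemma}

\begin{proof}
The operator $\ad_u$ commutes with $E$ and $E^*$. Hence $U=[u,W_\C]\subset W_\C$ is invariant under $E$ and $E^*$, and it is also invariant under $\sigma$. Being skew-adjoint, $\ad_u$ is injective on $U$.

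We claim that $U\cap\ker E\subset\ker E^*$. Since $E$ anticommutes with $\sigma$, it suffices to consider a vector $z\in U\cap\ker E$ lying in $\fp_\C$ or in $\fk_\C$. In the first case $z\in V_\C$, and Proposition~\ref{prop-key} applies. In the second case it applies to $[u,z]\in V_\C$. This gives $[u,E^*z]=0$, and so $E^*z=0$ by injectivity.

If $z\in U$ and $E^2z=0$, the claim yields $E^*Ez=0$ and hence $Ez=0$. As $E$ is nilpotent, it follows that $E$ vanishes on $U$. Taking real parts gives $[v,[u,W]]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Choose $p$ so that the plane $H$ has positive curvature, and let $v,w$ be a spherical pair spanning it. The ideal $\fj$ generated by $v$ is $\sigma$-invariant and contains $w=[[v,w],v]$. It thus defines a direct factor of $M$ to which $H$ is tangent. This factor has rank one if $\R v$ is maximal abelian in $\fj\cap\fp$. So let $u\in\fj\cap\fp$ satisfy $u\perp v$ and $[u,v]=0$. We must show that $u=0$.

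We have $\ip{w}{u}=\ip{[v,w]}{[v,u]}=0$, so $u\in V$. By Lemma~\ref{lem-first}, $u$ commutes with $\fh$. Consequently $[u,\fg]=[u,W]\subset W$, and Lemma~\ref{lem-second} shows that $v$ commutes with $[u,\fg]$.

Let $\fz$ be the centralizer of $u$ in $\fg$. Then $\fg=\fz\oplus[u,\fg]$, and $\fz$ acts on the second summand by the bracket. The kernel $\fn$ of this action is an ideal of $\fz$ that commutes with $[u,\fg]$, hence an ideal of $\fg$. It contains $v$, so $u\in\fj\subset\fn$. This says that $\ad_u^2=0$. Since $\ad_u$ is skew-adjoint and $\fg$ has no centre, $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Section~\ref{subsec-leaves}, Theorem~B applies to every regular leaf. The ambient space has nonnegative curvature and no direct factor of rank one, so every section has curvature zero at its regular points. A section contains regular points and has parallel curvature tensor. It is therefore flat.
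\end{proof}

Theorem~B also gives the rank-one criterion of \cite[Theorem C]{Wie26}. A foliation has a single dual leaf when any two points are joined by a broken horizontal geodesic.

\begin{corollary}\label{cor-dual}
A compact simply connected symmetric space has rank one if it carries a polar foliation of codimension two with positively curved sections and a single dual leaf.
\end{corollary}

\begin{proof}
We use two standard facts: the set of regular points is connected \cite{Mol88}, and each horizontal geodesic lies in a section \cite[Section 2.1]{Lyt14}. By Theorem~B, the normal plane at each regular point is tangent to a factor of rank one. This factor is locally constant on the regular set, so it is one fixed factor $M_1$ of a splitting $M=M_1\times M_2$. Each section, being totally geodesic, then lies in a slice $M_1\times\{q\}$. The same is true of each broken horizontal geodesic, and so $M_2$ is a point.
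\end{proof}

\section{Sections of arbitrary dimension}\label{sec-general}

Lemmas~\ref{lem-first} and~\ref{lem-second} hold in any codimension. To prove Theorem~C we apply them to the spherical pairs given by the roots of a section.

Let $\fb$ be a maximal abelian subspace of $H$. The operators $\ad_b$ with $b\in\fb$ are skew-adjoint on $\fh$ and commute. Hence $H$ is spanned by $\fb$ and by vectors $w\neq0$ for which there is a nonzero linear form $\alpha$ on $\fb$ with
\begin{equation}\label{eq-rootvector}
 [b,[b,w]]=-\alpha(b)^2w\qquad\text{for all } b\in\fb.
\end{equation}
We include the proof of the following well-known fact.

\begin{lemma}\label{lem-rootpair}
Let $w$ and $\alpha$ be as in \eqref{eq-rootvector}, and let $v\in\fb$ be the vector orthogonal to $\ker\alpha$ with $\alpha(v)=1$. If $w$ is scaled so that $|w|=|v|$, then $v,w$ is a spherical pair.
\end{lemma}

\begin{proof}
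Put $k=[v,w]$. Equation~\eqref{eq-rootvector} gives $[k,v]=w$ and $|[b,w]|=|\alpha(b)|\,|w|$. In particular, $w$ commutes with $\ker\alpha$, and $|k|=|v|$. The vector $[k,w]\in H$ commutes with $\ker\alpha$, and also with $v$, since $[v,[k,w]]=-[w,w]+[k,k]=0$. So it lies in $\fb$. For $b\in\fb$ we have
\[
 \ip{[k,w]}{b}=-\ip{k}{[b,w]}=-\alpha(b)|k|^2=-\ip{v}{b},
\]
which means that $[k,w]=-v$.
\end{proof}

Extend $\fb$ to a maximal abelian subspace $\fa$ of $\fp$, with restricted root system $\Phi\subset\fa^*$. Recall from \cite{Hel78} that $\fp$ is the orthogonal sum of $\fa$ and the nonzero root spaces $\fp_\alpha=\fp_{-\alpha}$, and that
\begin{equation}\label{eq-roots}
 [a_1,[a_2,x]]=-\alpha(a_1)\alpha(a_2)x\qquad\text{for } a_1,a_2\in\fa,\ x\in\fp_\alpha.
\end{equation}
The roots span $\fa^*$. If $M$ is irreducible, then $\Phi$ is not the union of two nonempty mutually orthogonal subsets. Put $\fc=\fa\cap V$, $H_\alpha=H\cap\fp_\alpha$ and $V_\alpha=V\cap\fp_\alpha$.

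\begin{proposition}\label{prop-roots}
We have $\fa=\fb\oplus\fc$ and $\fp_\alpha=H_\alpha\oplus V_\alpha$ for every root $\alpha$. If $H_\alpha\neq0$, then $\alpha$ vanishes on $\fc$, and every root $\beta$ with $V_\beta\neq0$ is orthogonal or proportional to $\alpha$.
\end{proposition}

\begin{proof}
Since $[\fb,H]\subset\fh$ and $[\fb,V]\subset W$, the $H$-component of an element of $\fa$ commutes with $\fb$ and hence lies in $\fb$. Thus $\fa=\fb\oplus\fc$. By Lemmas~\ref{lem-rootpair} and~\ref{lem-first}, $\fc$ commutes with every vector $w$ as in \eqref{eq-rootvector}, and therefore with $\fh$. So $\ad_a$ preserves $\fh$ and $W$ for all $a\in\fa$. It follows that the root spaces split as claimed, and that $\alpha$ vanishes on $\fc$ whenever $H_\alpha\neq0$.

Now suppose that $H_\alpha\neq0$ and $0\neq x\in V_\beta$. Lemma~\ref{lem-rootpair} provides a spherical pair $v,w$ with $w\in H_\alpha$ and with $v\in\fb$ orthogonal to the hyperplane $\ker\alpha$ of $\fa$. Every $u$ in this hyperplane commutes with $v$ and $w$ and satisfies $[u,W]\subset W$. Lemma~\ref{lem-second} and \eqref{eq-roots} give
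\[
 0=[v,[u,x]]=-\beta(v)\beta(u)x.
\]
Either $\beta(v)=0$, so that $\beta\perp\alpha$, or $\beta$ vanishes on $\ker\alpha$, so that $\beta\in\R\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $\Phi_1$ be the set of roots proportional to some root $\beta$ with $V_\beta\neq0$. Each root $\alpha\notin\Phi_1$ has $H_\alpha\neq0$ and is orthogonal to $\Phi_1$ by Proposition~\ref{prop-roots}. Irreducibility leaves the two possibilities $\Phi_1=\emptyset$ and $\Phi_1=\Phi$.

In the first case $V=\fc$ and all roots vanish on $\fc$. Then $V=0$, contrary to $\dim L>0$. Hence $\Phi_1=\Phi$. If $H_\alpha\neq0$ for some $\alpha$, Proposition~\ref{prop-roots} now shows that every root is orthogonal or proportional to $\alpha$. Irreducibility then forces $\Phi\subset\R\alpha$, which is impossible in rank at least two. So all $H_\alpha$ vanish and $H=\fb$ is abelian. The section through $p$ is therefore flat.
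\end{proof}

Corollary~\ref{cor-all} follows by applying Theorem~C to the regular leaves, as in the proof of Theorem~A.

\end{document}
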